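\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{theoremp}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\conf}{Conf}
\DeclareMathOperator{\dist}{dist}

\title{A shorter recipe for the thieves' sandwiches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Blagojevi\'c and Sober\'on on fair
distributions of many measures in $\rr^d$ among a prime number of thieves using
few convex pieces. The computation of the Fadell--Husseini index of a join of
configuration spaces is replaced by counting the sets in an explicit cover of a
sphere. The only topological tool is Dold's version of the Borsuk--Ulam theorem.
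\end{abstract}

\maketitle

\section{Introduction}

A measure partition problem asks how many measures can be shared evenly when the
number and the shape of the pieces are restricted. Here the pieces are convex,
and they are shared among $r\geq 2$ thieves.

\medskip
By a \emph{measure} we mean an absolutely continuous probability measure on
$\rr^d$, and we write $[n]=\{1,\ldots,n\}$. An \emph{$r$-labeled convex
partition} of $\rr^d$ into $n$ parts is a cover by $n$ closed convex sets with
pairwise disjoint interiors, each assigned to one of the thieves. As in
\cite{BS}, parts may be empty. The partition is a \emph{fair distribution} of
$\mu_1,\ldots,\mu_m$ if every thief receives $1/r$ of every $\mu_i$. In this
language, two classical theorems read as follows; see \cite{Mat} for both.

\begin{theoremp}[Ham Sandwich theorem]
Any $d$ measures in $\rr^d$ can be fairly distributed between two thieves with
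one hyperplane cut.
\end{theoremp}

\begin{theoremp}[Necklace Splitting theorem]
Any $m$ measures in $\rr$ can be fairly distributed among $r$ thieves using
$m(r-1)+1$ intervals.
\end{theoremp}

The second theorem is due to Hobby and Rice \cite{HR} for $r=2$, and to Alon
\cite{Alon} in general. It has versions in $\rr^d$ in which the cuts have fixed
directions \cite{LZ,KRS}. The first theorem extends to $r$ thieves with one
convex part each \cite{Sob,KHA,BZ}. Blagojevi\'c and Sober\'on \cite{BS} brought
the two lines of work together by means of \emph{iterated partitions}. These are
obtained by cutting $\rr^d$ into $t$ regions with successive hyperplanes, each of
which cuts one existing region, and then dividing every region among the thieves
with a power diagram. The precise definition is recalled in
Section~\ref{sec:space}.

\begin{definition}
Let $M(n,r,d)$ be the largest $m$ such that any $m$ measures in $\rr^d$ have a
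fair distribution among $r$ thieves with $n$ convex parts. The numbers
$M'(n,r,d)$, for $n$ a multiple of $r$, and $M''(n,r,d)$ are defined in the same
way, allowing only iterated partitions for $M'$, and only partitions made by
successive hyperplane cuts for $M''$.
\end{definition}

Our goal is a simple proof of the main theorem of \cite{BS}.

\begin{theorem}[Blagojevi\'c--Sober\'on]\label{thm:main}
For every prime $r$ and all integers $d,t\geq1$,
\[
M'(rt,r,d)\geq\Big\lceil \frac{td(r-1)+t}{r-1}-1\Big\rceil .
\]
Equality holds if $t=1$ or $d=1$.
\end{theorem}

As in \cite{BS}, every thief receives $t$ parts, and the order and the directions
of the $t-1$ hyperplane cuts may be prescribed. The same argument gives the
companion result of \cite{BS} for two thieves.

\begin{theorem}[Blagojevi\'c--Sober\'on]\label{thm:two}
For every integer $d\geq1$,
\[
M''(2t,2,d)\geq t(d+1)-1\quad(t\geq1),\qquad
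M''(2t+1,2,d)\geq t(d+1)\quad(t\geq0).
\]
Equality holds if $t=1$ or $d=1$.
\end{theorem}

The only earlier proof of Theorem~\ref{thm:main} that we know is the original
one. It parametrizes iterated partitions by the $t$-fold join of the
configuration space $\conf(\rr^{d+1},r)$ of $r$ distinct points in $\rr^{d+1}$.
For $r\geq3$ this join is not connected highly enough for Dold's theorem to give
the result, and its Fadell--Husseini index is computed instead. That computation
uses the cohomology of the configuration space as a $\Z/r$-module
\cite{Coh,BLZ}, the K\"unneth theorem for joins, and the Serre spectral sequence.

\medskip
None of these tools is needed below. We keep the partitions and the test map of
\cite{BS}, but we allow the affine functions that define a power diagram to
coincide. The parameters then form a sphere of dimension $t(d+1)(r-1)-1$. If
there were no fair distribution of $m$ measures, this sphere would be covered by
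$t(r-2)$ sets that record which functions coincide and $m(r-1)$ sets that record
which thieves are the richest. By Dold's theorem such a cover needs at least
$t(d+1)(r-1)$ sets, and this is exactly the bound in Theorem~\ref{thm:main}.

\medskip
The closest earlier work is by Karasev and Volovikov \cite{KV}. They estimated
the Krasnosel'skii--Schwarz genus \cite{Sch} of configuration spaces by sorting
tuples according to their largest coordinates \cite[Theorem~5.1]{KV} and
according to their pattern of coincidences \cite[Lemma~5.9]{KV}. Both kinds of
sets in our cover come from there, and for $t=1$ the topological part of our
argument is theirs. What we add is a sphere that carries all $t$ power diagrams
and the hyperplane cuts at once, so that the topology of the join never has to be
studied. Sober\'on \cite{Sob} also applied Dold's theorem to power diagrams with
coinciding sites, in the case of one part per thief. He resolved the coincidences
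by subdividing the cells further, so his partition need not be a single power
diagram.

\medskip
In Section~\ref{sec:space} we construct the sphere. The lower bounds in
Theorems~\ref{thm:main} and~\ref{thm:two} are proved in Section~\ref{sec:proof},
and the cases of equality in Section~\ref{sec:upper}. Section~\ref{sec:remarks}
contains some remarks and a question.

\section{A configuration space inside a sphere}\label{sec:space}

Let $r$ be a prime. We name the thieves by the elements of the group $G=\Z/r$.
Since $r$ is prime, an action of $G$ is free as soon as no point is fixed by the
whole group. The following is the definition from \cite[Section~2]{BS}, with the
recursion written as a tree.

\begin{definition}\label{def:iterated}
A \emph{cutting scheme} is a rooted tree with leaves $1,\ldots,t$, in which every
inner node has two ordered children and carries a unit vector $v\in\rr^d$. A
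choice of an \emph{offset} $c\in[-\infty,+\infty]$ at every inner node assigns a
region to each node. The root gets $\rr^d$, and the first and second child of a
node with region $C$ get, respectively,
\[
\{x\in C:\langle x,v\rangle\geq c\}
\qquad\text{and}\qquad
\{x\in C:\langle x,v\rangle\leq c\}.
\]
Let $C_1,\ldots,C_t$ be the regions of the leaves. For each $j\in[t]$ choose $r$
pairwise distinct affine functions $a_{j,s}\colon\rr^d\to\rr$, $s\in G$, and give
thief $s$ the parts
\begin{equation}\label{eq:parts}
K_{j,s}=\{x\in C_j: a_{j,s}(x)\geq a_{j,s'}(x)\text{ for all }s'\in G\},
\qquad j\in[t].
\end{equation}
The result is an \emph{iterated partition} of $\rr^d$ into $rt$ parts.
\end{definition}

Fix any cutting scheme with $t$ leaves. Let $V$ be the vector space of all arrays
$a=(a_{j,s})_{j\in[t],\,s\in G}$ of affine functions on $\rr^d$ in which every
row $a_j=(a_{j,s})_{s\in G}$ sums to zero. Its dimension is
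\[
N=t(d+1)(r-1).
\]
Let $S\cong S^{N-1}$ be the unit sphere of $V$ for the Euclidean norm on the
coefficients. The group $G$ acts on $S$ by the isometries
$(ga)_{j,s}=a_{j,s-g}$. A row whose entries are all equal is zero, so this action
is free.

\medskip
An array $a\in S$ also determines the cuts. The \emph{weight} of a node is the
sum of the norms $\|a_j\|$ over the leaves $j$ of its subtree. At an inner node
whose first and second child have weights $w'$ and $w''$, we take the offset
\[
c=\log w''-\log w'\in[-\infty,+\infty],
\]
where $\log0=-\infty$, and $c=0$ if $w'=w''=0$. This choice has two properties.
\begin{enumerate}
\item[(i)] The offset of a node depends continuously on $a$ wherever that node
has positive weight.
\item[(ii)] A node of weight zero has an empty region. Indeed, the root has
positive weight, and a node of positive weight passes the empty set to a child of
weight zero.
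\end{enumerate}

Call $a\in S$ \emph{regular} if every non-zero row has $r$ distinct entries, and
let $R\subseteq S$ be the subspace of regular arrays. For $a\in R$,
formula~\eqref{eq:parts} defines an iterated partition. Zero rows cause no
trouble: by (ii) their regions are empty, so they can be replaced by any $r$
distinct functions without changing a part. Let
$U_s(a)=K_{1,s}\cup\cdots\cup K_{t,s}$ be the share of thief $s$. The action of
$G$ preserves the weights, and hence $U_{s+g}(ga)=U_s(a)$.

\begin{claim}\label{claim:continuous}
For every measure $\mu$ and every $s\in G$, the function $a\mapsto\mu(U_s(a))$ is
continuous on $R$.
\end{claim}

\begin{proof}
Fix $a\in R$. Every point $x$ outside a finite union of hyperplanes satisfies
$\langle x,v\rangle\neq c$ at all inner nodes, and $a_{j,s}(x)\neq a_{j,s'}(x)$
whenever $a_j\neq0$ and $s\neq s'$. The nodes whose regions contain such a point
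form a single path from the root to a leaf $j$, and by (ii) they all have
positive weight. In particular $a_j\neq0$. Thus $x$ belongs to exactly one thief,
who is determined by strict inequalities involving the offsets on this path and
the row $a_j$. By (i), these inequalities persist for all $b\in R$ close to $a$.
So the indicator function of $U_s(b)$ tends to that of $U_s(a)$ almost everywhere
as $b\to a$, and dominated convergence applies.
\end{proof}

\section{Proof of Theorem \ref{thm:main} and Theorem \ref{thm:two}}
\label{sec:proof}

Call a $G$-invariant subset $A\subseteq S$ \emph{small} if there is an
equivariant, locally constant map from $A$ to a finite set of labels on which $G$
acts freely. Here $A$ carries the subspace topology, and it need not be open or
closed. We use the following covering form of the Borsuk--Ulam theorem. It is the
standard lower bound for the genus of a sphere, and we verify it at the end of
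the section.

\begin{claim}\label{claim:cover}
The sphere $S\cong S^{N-1}$ cannot be covered by fewer than $N$ small sets.
\end{claim}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Let $\mu_1,\ldots,\mu_m$ be measures in $\rr^d$, where
$m=\big\lceil\frac{td(r-1)+t}{r-1}-1\big\rceil$. Then
\begin{equation}\label{eq:m}
m(r-1)<td(r-1)+t.
\end{equation}
Suppose that no regular array gives a fair distribution. We define two families
of invariant sets, each with a labeling that is equivariant by construction.

\smallskip
(a) \emph{Coinciding functions.} For $j\in[t]$ and $2\leq k\leq r-1$, let
$A_{j,k}$ be the set of arrays in $S$ whose $j$-th row has exactly $k$ distinct
entries. Label $a\in A_{j,k}$ by the partition of $G$ into the $k$ classes of the
relation
\[
s\sim s'\iff a_{j,s}=a_{j,s'}.
\]
Distinct entries stay distinct under a small perturbation. Hence the label of a
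nearby array in $A_{j,k}$ refines the label of $a$, and the two are equal because
both have $k$ classes. No label is fixed by $G$. Indeed, as $k<r$, we have
$s\sim s+h$ for some $s$ and some $h\neq0$. For a fixed partition this would hold
for all $s$, and since $h$ generates $G$ there would be only one class. Thus
$A_{j,k}$ is small.

\smallskip
(b) \emph{Richest thieves.} For $i\in[m]$ and $1\leq k\leq r-1$, let $B_{i,k}$ be
the set of regular arrays $a$ for which exactly $k$ thieves attain
$\max_{s\in G}\mu_i(U_s(a))$. Label $a\in B_{i,k}$ by the set of these thieves.
By Claim~\ref{claim:continuous}, the label of a nearby array in $B_{i,k}$ is
contained in the label of $a$, and the two are equal because both have $k$
elements. No non-empty proper subset of $G$ is fixed by $G$. Thus $B_{i,k}$ is
small.

\smallskip
These sets cover $S$. A non-zero row has at least two distinct entries, so an
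array that is not regular lies in some $A_{j,k}$. A regular array divides some
$\mu_i$ unequally, so it lies in some $B_{i,k}$. By \eqref{eq:m}, the number of
sets is
\[
t(r-2)+m(r-1)<t(r-2)+td(r-1)+t=t(d+1)(r-1)=N,
\]
which contradicts Claim~\ref{claim:cover}.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:two}]
For $r=2$, formula \eqref{eq:parts} divides each region by one hyperplane,
possibly at infinity. So the first bound is the case $r=2$ of
Theorem~\ref{thm:main}.

The second bound is trivial for $t=0$. For $t\geq1$, repeat the proof above with
$t+1$ leaves, requiring the last row to consist of constant functions. The last
region then goes undivided to one thief, so there are $2t+1$ parts, and now
$N=t(d+1)+1$. There are no sets of type (a) and $m$ sets of type (b), which gives
a contradiction for $m=t(d+1)$.
\end{proof}

It remains to deduce Claim~\ref{claim:cover} from the following textbook theorem.

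\begin{theoremp}[Dold \cite{Dold}; see also {\cite[Section~6.2]{Mat}}]
Let a non-trivial finite group act freely on the sphere $S^{N-1}$, and freely and
simplicially on a finite simplicial complex $L$. If there is a continuous
equivariant map $S^{N-1}\to L$, then $\dim L\geq N-1$.
\end{theoremp}

\begin{proof}[Proof of Claim~\ref{claim:cover}]
Let $A_1,\ldots,A_q$ be non-empty small sets that cover $S$, with labelings
$\lambda_k\colon A_k\to L_k$. We may assume that each $\lambda_k$ is onto. Note
that $|L_k|\geq2$, since the action is free. For $u\in L_k$ define a continuous
function on $S$ by
\[
\varphi_{k,u}(a)=\max\big\{0,\
\dist\big(a,A_k\setminus\lambda_k^{-1}(u)\big)
-\dist\big(a,\lambda_k^{-1}(u)\big)\big\}.
\]
It is positive exactly when $a$ is strictly closer to the fiber of $u$ than to
every other fiber of $\lambda_k$. For given $a$ and $k$ this happens for at most
one $u$. If $a\in A_k$, it does happen for $u=\lambda_k(a)$, because $\lambda_k$
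is locally constant.

The numbers $\varphi_{k,u}(a)$, divided by their sum, are therefore the
barycentric coordinates of a point in $L_1*\cdots*L_q$, the complex whose
simplices have at most one vertex from each $L_k$. This complex has dimension
$q-1$, and $G$ acts freely on it. Since $G$ acts on $S$ by isometries, we have
$\varphi_{k,gu}(ga)=\varphi_{k,u}(a)$. So we have defined a continuous
equivariant map $S\to L_1*\cdots*L_q$, and Dold's theorem gives $q\geq N$.
\end{proof}

\section{Upper bounds}\label{sec:upper}

The cases of equality follow from known examples; compare
\cite[Section~4]{BS}. We include them to complete the proofs.

\begin{claim}\label{claim:upper}
For all integers $n,d\geq1$ and $r\geq2$,
\[
M(n,r,1)\leq\Big\lfloor\frac{n-1}{r-1}\Big\rfloor,\qquad
M(r,r,d)\leq d,\qquad M(3,2,d)\leq d+1.
\]
\end{claim}

\begin{proof}
Take the uniform measures on $m$ disjoint intervals of the line. A fair
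distribution with $n$ parts has at most $n-1$ cut points, and at least $r-1$ of
them lie inside each interval. Hence $m(r-1)\leq n-1$.

In $\rr^d$, take balls $D_0,\ldots,D_d$ around the vertices of a simplex and a
ball $D$ around its barycenter, all so small that every convex set meeting each
of $D_0,\ldots,D_d$ contains $D$. In a fair distribution of the uniform measures
on $D_0,\ldots,D_d$, a thief who has a single part owns all of $D$. With $r$
parts this would apply to every thief, which is impossible. With three parts and
two thieves it applies to one of them, and then the uniform measure on $D$ is not
divided fairly.
\end{proof}

Recall that $M'\leq M$ and $M''\leq M$. The lower bound in
Theorem~\ref{thm:main} equals $d$ for $t=1$, and $\lfloor(rt-1)/(r-1)\rfloor$ for
$d=1$. The lower bounds in Theorem~\ref{thm:two} equal $d$ and $d+1$ for $t=1$,
and $2t-1$ and $2t$ for $d=1$. All of them match Claim~\ref{claim:upper}, so both
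theorems are proved.

\section{Remarks and an open question}\label{sec:remarks}

The space $R$ plays the role of the join $\conf(\rr^{d+1},r)^{*t}$ in \cite{BS}.
We do not determine the Fadell--Husseini index of that join. All that the
partition theorem requires is that the complement of $R$ in the sphere is a union
of $t(r-2)$ small sets. For $r=2$ the complement is empty, and the argument
reduces to the application of the Borsuk--Ulam theorem by which
Theorem~\ref{thm:two} is proved in \cite{BS}.

\medskip
The primality of $r$ is used only to make the actions free. It is not enough to
pass to the group $(\Z/p)^e$ when $r=p^e$ with $e\geq2$, because the partition
into the cosets of a non-trivial proper subgroup is a label of type (a) that is
fixed by the whole group. We do not know the answer to the following question,
which is positive for $d=1$ by \cite{Alon} and for $t=1$ by \cite{Sob,KHA,BZ}.

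\begin{problem}
Does the lower bound of Theorem~\ref{thm:main} hold for $M(rt,r,d)$ when $r$ is
composite?
\end{problem}

\end{document}
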